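\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Positive $\Ric_2$ curvature on an irreducible compact rank $2$ symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}
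\maketitle

\begin{abstract}
A Riemannian manifold has $\Ric_2>0$ if $\sec(X_0,X_1)+\sec(X_0,X_2)>0$ for all orthonormal vectors $X_0,X_1,X_2$. We prove that the Wu manifold $SU(3)/SO(3)$ carries such a metric. This answers a question of Dom\'inguez-V\'azquez, Gonz\'alez-\'Alvaro and Mouill\'e, who asked whether any irreducible symmetric space of rank greater than $1$ does. The metric comes from a Cheeger deformation followed by two second order perturbations. We also prove that every metric with $\Ric_2>0$ on the Wu manifold has finite isometry group.
\end{abstract}

\section{Introduction}

Few closed simply connected manifolds are known to have positive sectional curvature; see \cite{Zi} for the classical examples. It is therefore natural to look at nearby conditions. One says that $\Ric_k>0$ if $\sum_{j=1}^k\sec(X_0,X_j)>0$ for all orthonormal $X_0,\dots,X_k$. In dimension $n$ these conditions run from positive sectional curvature ($k=1$) to positive Ricci curvature ($k=n-1$), and $\Ric_2>0$ is the strongest after $\sec>0$.

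Examples with $\Ric_2>0$ are scarce too. Wilking found such metrics on $S^2\times S^2$, $S^2\times S^3$ and $S^3\times S^3$ (see \cite{DGM}), and \cite{DDGR} adds $S^6\times S^7$, $S^7\times S^7$ and their quotients. Recent preprints, beginning with that of Brendle and Hung, obtain $\sec>0$ on several of these products \cite{BH,GFL1,GFL2,LP}.

These products are reducible symmetric spaces. Much less is known in the irreducible case, where the generalized Hopf conjecture predicts that rank greater than $1$ excludes positive curvature. DeVito and Nance \cite{DN} proved that $Gr_2(\R^7)$ has a metric with $\sec>0$ on an open dense set. Dom\'inguez-V\'azquez, Gonz\'alez-\'Alvaro and Mouill\'e \cite[Section 1.2]{DGM} list four such spaces with $\Ric_3>0$, namely $SU(3)/SO(3)$, $\mathbf G_2/SO(4)$ and the oriented Grassmannians $Gr_2(\R^5)$ and $Gr_2(\R^7)$. They ask whether there is one with $\Ric_2>0$. We show that there is.

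\begin{theorem}\label{main}
The Wu manifold $W=SU(3)/SO(3)$ admits Riemannian metrics with $\Ric_2>0$. They can be chosen arbitrarily $C^\infty$-close to the symmetric metric.
\end{theorem}

We make no claim about the sign of the sectional curvature of these metrics.

The starting point is the method of \cite{DN}, which rests on work of Cheeger \cite{Ch} and Wilking \cite{Wi}. One gives up homogeneity and deforms along a subgroup $K\subseteq G$ for which $G/K$ is positively curved. Zero curvature then forces a linear dependence in $G/K$, and the remaining symmetry reduces the calculations to a $2$-dimensional disc. Here $(G,K)=(SU(3),U(2))$. After the deformation, $\Ric_2$ vanishes only along certain totally geodesic $3$-manifolds, each locally a product $\R\times S^2$. One of them, $N$, is a $K$-orbit, and the others foliate $W\setminus N$. We deal with the foliation first.

\begin{theorem}\label{main2}
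There is a metric on $W$ with $\Ric_2\geq0$ which has $\Ric_2>0$ at every point outside a $3$-dimensional submanifold $N$ and is invariant under an $SU(2)$ action of cohomogeneity two.
\end{theorem}

To deal with $N$ we break the remaining symmetry. This cannot be avoided.

\begin{theorem}\label{main3}
For every metric with $\Ric_2>0$ on $W$, the group of orientation preserving isometries is finite of odd order.
\end{theorem}

Higher order variations of curvature go back to \cite{BDS}, and Bettiol \cite{Be} perturbed an almost positively curved metric to make sums of sectional curvatures positive. Our perturbations follow the strategy of Brendle and Hung \cite{BH}: make the first variation vanish on the zero set, compute the second variation of the minimal curvature, and replace it by its average using a second order correction. Li and Petersen \cite{LP} also pass to a nearby plane, and Ottenburger \cite{Ot} also uses an integral condition in the interior to obtain positivity near singular strata. The new ingredient is special to $\Ric_2$. The conditions on the perturbation turn out to be underdetermined, and we solve them with tensors which vary rapidly along $S^2$ and slowly along $\R$. Positivity then follows because the squared frequency along $\R$ is $1$, while the normal Jacobi operator is close to $9$.

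Section \ref{wu} describes $W$, the $3$-manifolds and the disc. Section \ref{metric} constructs the initial metric, locates the zeros of $\Ric_2$ and derives the variation formulas. Theorems \ref{main2} and \ref{main} are proved in Section \ref{pos}, and Theorem \ref{main3} in Section \ref{sym}.

\section{\texorpdfstring{$SU(3)$}{SU(3)} and the Wu Manifold}\label{wu}

Let $G=SU(3)$, with $\langle X,X'\rangle=-\frac16\operatorname{Tr}(XX')$ on its Lie algebra $\mathfrak g$. We use the model
$$W=\{A\in SU(3):A=A^T\},\qquad U\cdot A=UAU^T.$$
This action of $G$ is transitive, with isotropy group $SO(3)$ at $I$. Let $X^*$ be the action field of $X\in\mathfrak g$, and let $\fp_A=\{X\in\mathfrak g:XA=AX^T\}$ be the orthogonal complement of the isotropy algebra at $A$. The symmetric metric $g_0$ makes $X\mapsto X^*(A)$ an isometry $\fp_A\to T_AW$. For $X\in\fp_A$, the Jacobi operator of $X$ is $-\ad_X^2$, and $\nabla X^*=0$ at $A$.

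For a complex line $l\subseteq\C^3$, let $Y_l\in\mathfrak g$ be the unit vector which acts as $-2i$ on $l$ and as $i$ on $l^\perp$. Set
$$\sigma_l=\exp(\pi Y_l),\qquad N_l=\{A\in W:Y_l\in\fp_A\}=\{A\in W:A\bar l=l\}.$$

\begin{lemma}\label{Nl}
The set $N_l$ is a compact connected $3$-manifold and a component of the fixed point set of the involution $\sigma_l$. Its tangent space at $A$ is $\fp_A\cap\ker\ad_{Y_l}$, and $-\ad_{Y_l}^2=9$ on its normal space.
\end{lemma}

\begin{proof}
We may assume $l=\C e_3$. Then $N_l$ consists of the matrices $\diag(A',1/\det A')$ with $A'\in U(2)$ symmetric. This is the orbit $U(2)/O(2)$ of $I$ under the centralizer of $Y_l$. On the orthogonal complement of its kernel, $\ad_{Y_l}$ has eigenvalues $\pm3i$, so $\sigma_l$ acts there as $-1$.
\end{proof}

Put $l_0=\C e_3$ and
$$Z=Y_{l_0}=\diag(i,i,-2i),\qquad\sigma=\sigma_{l_0}=\diag(-1,-1,1),\qquad N=N_{l_0}.$$
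Let $K\cong U(2)$ be the centralizer of $Z$, and let $SU(2)\subseteq K$ be the stabilizer of $e_3$. Write $\C P^1$ for the set of lines perpendicular to $e_3$. We call $l$ \emph{special} if $l=l_0$ or $l\in\C P^1$. For special $l$ we have $Y_l\in\fk$ and $\sigma_l\in K$.

Define functions on $W$ by
$$z=A_{33},\qquad\rho=\sqrt{1-|z|^2}=\sqrt{|A_{13}|^2+|A_{23}|^2}.$$
Then $N=\{\rho=0\}$, and $\Hess\rho^2$ is positive definite on the normal bundle of $N$. For $l\in\C P^1$, the intersection $N_l\cap N$ is a $2$-torus whose normal line in $N_l$ is normal to $N$. Both facts can be read off at $A=I$, $l=\C e_1$, where $X^*(I)=2X$ for $X\in\fp_I$.

Let $W^\circ=W\setminus N$, let $D\subseteq\C$ be the open unit disc, and for $w\in S^3\subseteq\C^2$ let $U_w\in SU(2)$ have second column $w$.

\begin{proposition}\label{slice}
The map $S^3\times D\to W^\circ$ given by
$$(w,z)\mapsto U_w\cdot\begin{bmatrix}1&0&0\\0&\bar z&i\rho\\0&i\rho&z\end{bmatrix}$$
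is a diffeomorphism. For $l\in\C P^1$, it identifies $N_l\setminus N$ with $\{(w,z):w\perp l\}$.
\end{proposition}

\begin{proof}
The third column of $A\in W^\circ$ is $(i\rho w,z)$ for a unique $(w,z)$, which depends smoothly on $A$. The symmetric matrix $A'=U_w^{-1}\cdot A$ has third column $(0,i\rho,z)$. Orthogonality of its columns gives $A'_{21}=0$ and $A'_{22}=\bar z$, and then $\det A'=1$ gives $A'_{11}=1$.

If $A\bar l=l$, then $Ae_3\perp l$, so $w\perp l$. Conversely $A'\in N_{\C e_1}$, so $A\in N_l$ for the line $l=U_w\C e_1$ perpendicular to $w$.
\end{proof}

Thus $W^\circ$ is foliated by the \emph{leaves} $N_l\setminus N\cong S^1\times D$, $l\in\C P^1$. Let $Y$ be the $K$-invariant vector field on $W^\circ$ which equals $Y_l^*$ along each leaf. Looking at the third column, we find that the flows of $Y$ and $Z^*$ are
\begin{equation}\label{flows}
(w,z)\mapsto(e^{2is}w,e^{2is}z)\qquad\text{and}\qquad(w,z)\mapsto(e^{-is}w,e^{-4is}z).
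\end{equation}
In particular, the $K$-orbits are the level sets of $\rho$, and $K$ preserves the natural orientations of the leaves. Likewise, the orbits of the diagonal torus on $N_{\C e_1}$ are the level sets of $\rho$ in $N_{\C e_1}$.

A complex tensor field $T$ along $N_l$ has \emph{weight one} if $\Lie_{Y_l^*}T=iT$. We call a complex $1$-form on a $K$-invariant open subset of $W^\circ$ \emph{admissible} if it is $SU(2)$-invariant, vanishes on vectors tangent to the leaves, and has weight one along every leaf.

\begin{lemma}\label{forms}
Let $\omega_1=w_2\,dw_1-w_1\,dw_2$ and $\omega_2=z\,\overline{\omega}_1$. Where $z\neq0$, the admissible forms are the combinations of $\omega_1$ and $\omega_2$ whose coefficients are functions of $\rho$. Moreover,
$$\Lie_Y\omega_1=4i\,\omega_1,\qquad\Lie_Y\omega_2=-2i\,\omega_2.$$
\end{lemma}

\begin{proof}
Where $z\ne0$, the two forms are an $SU(2)$-invariant frame of the complexified conormal bundle of the foliation. Since $Y_l+\frac12Z\in\mathfrak{su}(2)$ for $l\in\C P^1$, an $SU(2)$-invariant tensor $T$ has weight one exactly when $\Lie_{Z^*}T=-2iT$. All the claims now follow from \eqref{flows}.
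\end{proof}

\section{Construction of the Metric}\label{metric}

We write $R(v_1,v_2,v_3,v_4)=\langle R(v_1,v_2)v_3,v_4\rangle$, with the sign for which $R(v_1,v_2,v_2,v_1)$ is the sectional curvature of an orthonormal pair. The letters $c$ and $C$ denote positive constants which may change from line to line.

Split $\mathfrak g=\fk\oplus\fm$ orthogonally, and let $t>0$. Give $W\times K$ the metric $g_0+t^{-1}\langle\cdot,\cdot\rangle$, and let $g_t$ be the $K$-invariant metric on $W$ for which $(A,U)\mapsto U\cdot A$ is a Riemannian submersion. The horizontal vectors at $(A,I)$ are $(X^*,tX_\fk)$ with $X\in\fp_A$, and they project to $\widehat X=(X+tX_\fk)^*(A)$. Hence
\begin{equation}\label{dual}
g_t(\widehat X,\cdot)=g_0(X^*,\cdot),
\end{equation}
and O'Neill's formula \cite{On} gives
\begin{equation}\label{oneill}
R^{g_t}(\widehat X_1,\widehat X_0,\widehat X_0,\widehat X_1)\geq|[X_1,X_0]|^2+\tfrac{t^3}{4}\,|[(X_1)_\fk,(X_0)_\fk]|^2.
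\end{equation}
Up to scale, $g_t$ is Wilking's doubled metric on $\Delta G\backslash G\times G/1\times SO(3)$, with the first factor deformed along $K$ and the second bi-invariant. Indeed, for matching parameters both dual metrics are multiples of $|X|^2+t|X_\fk|^2$. We normalize by setting
$$g=(1+t)g_t.$$

\begin{lemma}\label{parallel}
If $l$ is special, then $N_l$ is totally geodesic in $(W,g)$, and $Y_l^*$ restricts to a parallel unit vector field on $N_l$.
\end{lemma}

\begin{proof}
The first claim holds because $\sigma_l\in K$. Along $N_l$ we have $\widehat Y_l=(1+t)Y_l^*$, so $g(Y_l^*,\cdot)=g_0(Y_l^*,\cdot)$ by \eqref{dual}. Thus $Y_l^*$ has unit length and its dual form on $N_l$ is closed. A Killing field with closed dual form is parallel.
\end{proof}

On $N_l$, with $l$ special, we use the following notation.
\begin{itemize}
\item[--] $Y=Y_l^*$, and $V$ is the parallel plane field $Y^\perp\subseteq TN_l$, with local orthonormal frame $X_1,X_2$.
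\item[--] $\nu$ is the normal bundle, identified with the conormal bundle by the metric.
\item[--] $R_Y$ is the endomorphism $R(\cdot,Y)Y$ of $\nu$.
\item[--] $\nabla^V$ is the covariant derivative in the directions of $V$, $\dv$ is the trace of $\nabla^V$ over $V$, and $\Delta_V=\dv\nabla^V=-(\nabla^V)^*\nabla^V$.
\end{itemize}
Along $N_l$, the derivative of the Killing field $Y_l^*$ is a skew endomorphism $\Omega$ of $\nu$. A $\nu$-valued tensor $T$ of weight one therefore satisfies
\begin{equation}\label{weight}
\nabla_YT=(i+\Omega)T.
\end{equation}

For $t=0$ we have $R_Y=9$ and $\Omega=0$. The operator $\nabla_Y-\frac12\Lie_Y$ acts on admissible forms by a $2\times2$ matrix depending on $\rho$, and for $t=0$ this matrix is $\diag(-i,2i)$ by Lemma \ref{forms}. We now fix any $t>0$ so small that the following hold.
\begin{itemize}
\item[(A)] $R_Y\geq8$ and $\|\Omega\|\leq1$ on $N_l$ for every special $l$.
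\item[(B)] The matrix of $\nabla_Y-\frac12\Lie_Y$ is invertible at $|z|=\frac12$.
\end{itemize}

\begin{lemma}\label{gap}
Let $l$ be special, and let $\xi$ be the real part of a weight one section $\xi_\C$ of the complexification of $V^*\otimes\nu$. Then
$$\int_{N_l}\langle R_Y^{-1}\nabla_Y\xi,\nabla_Y\xi\rangle\leq\frac12\int_{N_l}|\xi|^2=\frac14\int_{N_l}|\xi_\C|^2.$$
\end{lemma}

\begin{proof}
A function with $Yf=2if$ has integral zero. So for any $Y$-invariant real quadratic form, its integral on $\xi$ is half the integral of its Hermitian extension on $\xi_\C$. The same holds for $\nabla_Y\xi$. Finally, $|\nabla_Y\xi_\C|\leq2|\xi_\C|$ and $R_Y^{-1}\leq\frac18$ by \eqref{weight} and (A).
\end{proof}

We next locate the zeros of $\Ric_2$. Let $\cF$ be the compact manifold of flags $F=(A,L,E)$, where $L\subseteq E\subseteq T_AW$ have dimensions $1$ and $3$. A metric on $W$ defines a smooth function on $\cF$ by
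$$\kappa(F)=\sec(X_0,X_1)+\sec(X_0,X_2),$$
where $X_0,X_1,X_2$ is an orthonormal basis of $E$ with $X_0\in L$. The condition $\Ric_2>0$ says that $\kappa>0$.

The isomorphisms $X^*(A)\mapsto\widehat X$ induce a $K$-equivariant diffeomorphism of $\cF$. Let $\cS$ be the image under it of the $G$-orbit
$$\{(A,\R Y_l^*,T_AN_l):l\in\C P^2,\ A\in N_l\}.$$
Recording $l$ makes $\cS\to\C P^2$ a $K$-equivariant fibre bundle. For special $l$, the map $X^*\mapsto\widehat X$ commutes with $\sigma_l$ and preserves $\R Y$, so the fibre over $l$ consists of the flags
$$F_A=(A,\R Y,T_AN_l),\qquad A\in N_l.$$
Let $\cZ_0$ and $\cZ_1$ be the parts of $\cS$ over $l_0$ and over $\C P^1$, and let $\cZ_2\subseteq\cZ_1$ consist of the flags based at points of $N$. The sets $\cZ_0$ and $\cZ_1$ are disjoint, and $\cZ_1\setminus\cZ_2$ is a smooth section of $\cF$ over $W^\circ$. Denote by $d_\cS$ and $d_j$ the distances to $\cS$ and $\cZ_j$ in some Riemannian metric on $\cF$.

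\begin{proposition}\label{zeros}
For the metric $g$, the function $\kappa$ vanishes exactly on $\cZ_0\cup\cZ_1$, and
$$\kappa\geq c\,(d_\cS^2+d_0^4d_1^2).$$
\end{proposition}

\begin{proof}
It vanishes on $\cZ_0\cup\cZ_1$ by Lemma \ref{parallel}, so only the inequality needs proof. Represent a flag by $\widehat X_0,\widehat X_1,\widehat X_2$, with $X_0,X_1,X_2\in\fp_A$ orthonormal. The Jacobi form of $\widehat X_0$ is non-negative on $E/L$, so its traces for uniformly equivalent inner products are comparable. Thus \eqref{oneill} gives $\kappa\geq c(\Phi_1+\Phi_2)$, where
$$\Phi_1=\sum_{j=1}^2|[X_j,X_0]|^2,\qquad\Phi_2=\sum_{j=1}^2|[(X_j)_\fk,(X_0)_\fk]|^2.$$

To estimate $\Phi_1$, use $G$ to arrange that $A=I$ and $X_0=i\diag(y_1,y_2,y_3)$. On $X_0^\perp\subseteq\fp_I$, the eigenvalues of $-\ad_{X_0}^2$ are $0$ and the three numbers $(y_j-y_k)^2$ with $j<k$. Hence $\Phi_1\geq\min_{j<k}(y_j-y_k)^2$, and one of $\pm X_0$ is within $C\sqrt{\Phi_1}$ of some $Y_l\in\fp_I$. It follows that $|[X_j,Y_l]|\leq C\sqrt{\Phi_1}$. By Lemma \ref{Nl}, the components of $X_1,X_2$ normal to $N_l$ obey the same bound. Therefore $d_\cS\leq C\sqrt{\Phi_1}$.

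We now estimate $\Phi_2$ on $\cS$, where $X_0=Y_l$ and $X_1,X_2\in\mathfrak{su}(l^\perp)$. Let $X\in\mathfrak{su}(l^\perp)$ be a unit vector. Since $[X,Y_l]=0$ and $(G,K)$ is a symmetric pair,
$$[X_\fk,(Y_l)_\fk]=-[X_\fm,(Y_l)_\fm].$$
Because $G/K=\C P^2$ is positively curved, the length of this vector is at least a constant times the area spanned by the projections of $Xe_3$ and $Y_le_3$ to $e_3^\perp$.

Choose a common unitary eigenbasis of $X$ and $Y_l$, with first vector in $l$, in which $e_3=(\sqrt{\mu_1},\sqrt{\mu_2},\sqrt{\mu_3})$. The vectors $e_3$, $-iXe_3$, $-iY_le_3$ are real in this basis, and the area is the absolute value of their determinant. As $X,Y_l$ are orthonormal and traceless, this is a fixed positive multiple of $\sqrt{\mu_1\mu_2\mu_3}$.

The number $\mu_1$ depends only on $l$. Let $X'\in\mathfrak{su}(l^\perp)$ be a unit vector which has the projection of $e_3$ to $l^\perp$ in one of its eigenspaces. Then
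$$\mu_2\mu_3=\tfrac14(1-\mu_1)^2\bigl(1-\langle X,X'\rangle^2\bigr).$$
Summing over $X=X_1,X_2$ gives $\Phi_2\geq c\mu_1(1-\mu_1)^2$. Now $\mu_1$ and $1-\mu_1$ are comparable to the squared distances from $l$ to $\C P^1$ and to $l_0$. So $d_0^2d_1\leq C\sqrt{\Phi_2}$ on $\cS$. Both sides are Lipschitz on $\cF$, and hence $d_0^2d_1\leq C(\sqrt{\Phi_2}+d_\cS)$ everywhere.
\end{proof}

We turn to the variation formulas. For a function $f$ on $W$, define a function on $\cF$ by
$$\Theta_f=2\Hess f(X_0,X_0)+\Hess f(X_1,X_1)+\Hess f(X_2,X_2).$$
The usual formula for a conformal change shows that the function $\widetilde\kappa$ of $e^{2f}g$ satisfies
\begin{equation}\label{conformal}
e^{2f}\widetilde\kappa=\kappa-\Theta_f+O(|df|^2).
\end{equation}
For a symmetric $2$-tensor $h$, expand the function of $g+sh$ as $\kappa+s\kappa_1^h+s^2\kappa_2^h+O(s^3)$. That of $g+sh+s^2k$ is then
\begin{equation}\label{expand}
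\kappa+s\kappa_1^h+s^2(\kappa_2^h+\kappa_1^k)+O(s^3).
\end{equation}

Fix a special line $l$. The next two lemmas use only that $\kappa\geq0$, that $\sigma_l$ is an isometry, that $Y$ is a parallel unit field on $N_l$, and that $R_Y>0$. We will also apply them to a second metric with these properties.

\begin{lemma}\label{first}
Suppose that $k$ restricts on $TN_l$ to $2ug+2\phi\,g|_V$ for functions $u,\phi$. Then $\kappa_1^k(F_A)=-\Delta_Vu-2YY(u+\phi)$.
\end{lemma}

\begin{proof}
By the Gauss equation, $\kappa(F_A)$ agrees to first order with the intrinsic Ricci curvature of $N_l$ in the direction $Y$. Locally the induced metric is, to first order, $(1+su)^2dy^2+(1+s(u+\phi))^2g|_V$, where $Y=\partial_y$. The Riccati equation for the surfaces $y=\text{const}$ gives the formula.
\end{proof}

The $13$-dimensional tangent space of $\cF$ at $F_A$ is the direct sum of four subspaces:
\begin{itemize}
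\item[(i)] the tangent space to the $5$-manifold of flags with $E$ tangent to $N_l$;
\item[(ii)] the vectors which tilt $Y$ with velocity $a\in\nu$ and fix $V$;
\item[(iii)] the vectors which fix $Y$ and tilt each $X_j$ with velocity $b(X_j)$, where $b\in V^*\otimes\nu$;
\item[(iv)] the vectors which parallel translate the flag in a direction $n\in\nu$.
\end{itemize}
We denote vectors of the last three types by $a$, $b$, $n$. The involution $\sigma_l$ acts as $1$ on the first subspace and as $-1$ on the others. Since $F_A$ is a minimum of $\kappa$, the form $\cH=\frac12\Hess\kappa$ is well defined there.

Suppose now that $h$ vanishes on $TN_l\times TN_l$. Then all the metrics $g+sh$ induce the same metric on $N_l$. By the Koszul formula, their second fundamental forms are $sB+O(s^2)$, where $B$ is $\nu$-valued and
\begin{equation}\label{B}
2\langle B(v_1,v_2),n\rangle=(\nabla_{v_1}h)(v_2,n)+(\nabla_{v_2}h)(v_1,n)-(\nabla_nh)(v_1,v_2).
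\end{equation}
Define
\begin{gather*}
\beta=B(Y,Y),\qquad\xi=B(Y,\cdot)|_V,\qquad\tau=B(X_1,X_1)+B(X_2,X_2),\\
P=\nabla^V\beta-\nabla_Y\xi,\qquad Q=\nabla_Y\tau-\dv\xi.
\end{gather*}
We will follow the flag $F_A$ as it moves with the velocity $b_h=-R_Y^{-1}P$, of type (iii). At $F_A$, set
$$\gamma=\kappa_2^h+d\kappa_1^h(b_h)+\cH(b_h,b_h),\qquad\varepsilon=d\kappa_1^h+2\cH(b_h,\cdot).$$
Thus $\gamma$ is the coefficient of $s^2$ in the curvature of the moving flag, and the covector $\varepsilon$ measures the failure of that flag to remain a critical point.

\begin{lemma}\label{second}
In this situation $\kappa_1^h(F_A)=0$ and
\begin{equation}\label{gamma}
\gamma=|\xi|^2-\langle\beta,\tau\rangle-\langle R_Y^{-1}P,P\rangle.
\end{equation}
The covector $\varepsilon$ vanishes on vectors of types {\rm(i)} and {\rm(iii)}, and
\begin{align}
\varepsilon(a)&=2\langle Q+\Lambda_1P,a\rangle,\label{ea}\\
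\varepsilon(n)&=\langle\dv P+\nabla_YQ+\Lambda_2P+\Lambda_3B,n\rangle.\label{en}
\end{align}
Here the $\Lambda_j$ are linear bundle maps determined by $(g,N_l,Y)$. In particular, they are independent of $h$ and equivariant under isometries.
\end{lemma}

\begin{proof}
Let $R^s$ be the curvature tensor of $g+sh$. The Gauss equation shows that $\kappa_1^h$ vanishes on all flags with $E$ tangent to $N_l$, and that $\kappa_2^h(F_A)=|\xi|^2-\langle\beta,\tau\rangle$. The Codazzi equation gives
\begin{equation}\label{codazzi}
(R^s(X_j,Y)Y)^\perp=sP(X_j)+O(s^2),\qquad\sum_j(R^s(Y,X_j)X_j)^\perp=sQ+O(s^2).
\end{equation}
Since $d\kappa=0$ at $F_A$, we may compute $d\kappa_1^h$ using normal vectors and parallel transport for $g+sh$ in place of those for $g$. This changes the result only at order $s^2$. Hence
$$d\kappa_1^h(a)=2\langle Q,a\rangle,\qquad d\kappa_1^h(b)=2\langle P,b\rangle.$$

In a direction of type (iv), the derivative of the curvature function is $\sum_j(\nabla_nR^s)(X_j,Y,Y,X_j)$. By the second Bianchi identity, this equals
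$$\sum_j(\nabla_{X_j}R^s)(X_j,Y,Y,n)+\sum_j(\nabla_YR^s)(Y,X_j,X_j,n).$$
These terms differ from the covariant derivatives along $N_l$ of the tensors in \eqref{codazzi} by contractions of $R^s$ with the second fundamental form. Therefore $d\kappa_1^h(n)=\langle\dv P+\nabla_YQ+\Lambda_3B,n\rangle$, where $\Lambda_3$ is a contraction with $R$.

Since $R(X_j,Y)Y=0$, we have $\cH(b,b')=\langle R_Yb,b'\rangle$. This proves \eqref{gamma} and shows that $\varepsilon$ vanishes on type (iii). Invariance under $\sigma_l$ makes types (i) and (iii) $\cH$-orthogonal, so $\varepsilon$ vanishes on type (i). Finally, $\cH(b_h,a)$ and $2\cH(b_h,n)$ are pointwise linear in $P$, and they define $\Lambda_1$ and $\Lambda_2$.
\end{proof}

The quantities $B,\beta,\xi,\tau,P,Q,\varepsilon$ are linear in $h$, so we may compute them for complex tensors and then take real parts.

\section{Positive \texorpdfstring{$\Ric_2$}{Ric2} Curvature}\label{pos}

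We first remove the zeros of $\kappa$ over $W^\circ$. For $A\in W^\circ$, let $F_A$ be the flag of the leaf through $A$. By Proposition \ref{zeros}, $\cH$ is positive definite on the tangent space at $F_A$ to the fibre of $\cF\to W$. If $h$ vanishes on pairs of vectors tangent to the leaves, we can therefore define a smooth function on $W^\circ$ by
$$q(A)=\min_v\bigl(\kappa_2^h+d\kappa_1^h(v)+\cH(v,v)\bigr),$$
where $v$ runs over that tangent space. Such a $v$ has no component of type (iv). Writing $v=b_h+v'$ and using Lemma \ref{second}, we get
\begin{equation}\label{qbound}
q\geq\gamma-C\,|Q+\Lambda_1P|^2
\end{equation}
on any compact subset of $W^\circ$, with $C$ independent of $h$.

\begin{lemma}\label{layer}
There is an $SU(2)$-invariant symmetric tensor $h$, compactly supported in $\{0<|z|<1\}$ and vanishing on pairs of vectors tangent to the leaves, such that $\int_{N_l}q>0$ for every $l\in\C P^1$.
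\end{lemma}

\begin{proof}
Write $\omega\odot\eta=\omega\otimes\eta+\eta\otimes\omega$. Let $\omega$ be admissible, and let $\eta$ be a $K$-invariant $1$-form with $\eta(Y)=0$. The leaves are totally geodesic, so for the tensor $\omega\odot\eta$ formula \eqref{B} becomes
\begin{align*}
2B(v_1,v_2)={}&\bigl((\nabla_{v_1}\eta)(v_2)+(\nabla_{v_2}\eta)(v_1)\bigr)\omega\\
&+\eta(v_2)\,\iota_{v_1}d\omega+\eta(v_1)\,\iota_{v_2}d\omega.
\end{align*}
On each leaf, $Y$ is parallel and its flow preserves $\eta$. Thus $(\nabla_Y\eta)(v)=(\nabla_v\eta)(Y)=0$ for $v$ tangent to the leaf. Also $\iota_Yd\omega=\Lie_Y\omega$. It follows that
\begin{equation}\label{block}
\beta=0,\qquad\xi=\tfrac12\,\eta|_V\otimes\Lie_Y\omega,\qquad\tau=(\dv\eta)\,\omega+\sum_j\eta(X_j)\,\iota_{X_j}d\omega.
\end{equation}

Near the $K$-orbit $\{|z|=\frac12\}$, let $r$ be the signed distance to it. The unit field $X_1=\nabla r$ is perpendicular to $Y$. It is tangent to each leaf, being fixed by $\sigma_l$. Complete $Y,X_1$ to an oriented orthonormal frame $Y,X_1,X_2$ of the leaves, and put $\vartheta=g(X_2,\cdot)$. Both $dr$ and $\vartheta$ are $K$-invariant.

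Fix a non-zero real function $\chi\in C_c^\infty(-1,1)$. For small $\delta>0$, set
$$h_\C=\chi'(r/\delta)\,\omega_1\odot\vartheta+\delta\chi(r/\delta)\,\zeta\odot dr,$$
where $\zeta$ is a constant linear combination of $\omega_1$ and $\omega_2$, to be chosen independently of $\delta$. We omit the argument $r/\delta$ below. Since $X_2r=0$, equation \eqref{block} gives $\beta=0$ and
$$\xi=2i\chi'\,\vartheta\otimes\omega_1+\tfrac12\delta\chi\,dr\otimes\Lie_Y\zeta,\qquad\tau=\chi'(\tau_0+\zeta)+\delta\chi\,\tau_1,$$
where $\tau_0$ and $\tau_1$ are the values of $\tau$ for $\omega_1\odot\vartheta$ and $\zeta\odot dr$. Because $Yr=X_2r=0$, no negative power of $\delta$ appears in $\nabla_Y\xi$, $\nabla_Y\tau$ or $\dv\xi$. We obtain
$$Q+\Lambda_1P=\chi'\cdot\bigl(\omega_0+\nabla_Y\zeta-\tfrac12\Lie_Y\zeta\bigr)+O(\delta),$$
where $\omega_0$ is the value of $Q+\Lambda_1P$ for $\omega_1\odot\vartheta$.

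By equivariance, $\omega_0$ is admissible. So (B) lets us choose $\zeta$ such that the bracket vanishes at $r=0$. As $|r|\leq\delta$ on the support of $h_\C$, we then have $Q+\Lambda_1P=O(\delta)$.

Take $h=\re h_\C$. Then $\beta=0$ and $P=-\nabla_Y\xi$, so \eqref{gamma} and Lemma \ref{gap} give $\int_{N_l}\gamma\geq c\delta$. The support of $h$ meets $N_l$ in a set of volume $O(\delta)$. By \eqref{qbound},
$$\int_{N_l}q\geq c\delta-C\delta^3,$$
which is positive for small $\delta$.
\end{proof}

We will need two facts about $\Theta=\Theta_{\rho^2}$:
\begin{equation}\label{theta}
\Theta>0\text{ on }\cZ_2,\qquad|\Theta|\leq Cd_0^2.
\end{equation}
The first holds because $\Hess\rho^2$ is non-negative along $N$ with kernel $TN$, and no flag in $\cZ_2$ is tangent to $N$. For the second, $\Theta$ vanishes on the flags tangent to $N$ and is $\sigma$-invariant, so both $\Theta$ and $d\Theta$ vanish on $\cZ_0$.

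The next proposition contains Theorem \ref{main2}.

\begin{proposition}\label{stepone}
There are $SU(2)$-invariant metrics $g'$, arbitrarily $C^\infty$-close to $g$, with the following properties. Near $N$ we have $g'=(1-2s^2\rho^4)g$ for a constant $s$. The function $\kappa'$ of $g'$ vanishes on $\cZ_0\cup\cZ_2$ and is positive elsewhere. Moreover,
$$\kappa'\geq c\,(d_\cS^2+d_0^4)\ \text{ near }\cZ_0,\qquad\kappa'\geq c\,d_2^2\ \text{ near }\cZ_2.$$
\end{proposition}

\begin{proof}
Take $h$ from Lemma \ref{layer}. By Proposition \ref{slice}, $q$ is a function on the disc $D$, compactly supported in $D\setminus\{0\}$. On such functions $Y$ acts as $2\partial_\theta$, where $\theta=\arg z$. Let $\bar q$ be the average of $q$ over $\theta$. There is a smooth function $\phi$, compactly supported in $D\setminus\{0\}$, with $2YY\phi=q-\bar q$.

Now work on $N_l$ for $l=\C e_1$, with Laplacian $\Delta$. For small $\rho>0$,
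$$\Delta\rho^4=2|\nabla\rho^2|^2+2\rho^2\Delta\rho^2>0.$$
Since $\int\bar q=\int q>0$, we can choose a smooth torus invariant function $\psi$ on $N_l$ which is positive where $\rho>0$, equals $\Delta\rho^4$ near $\rho=0$, and has $\int\psi=\int\bar q$. Solve
$$\Delta u=\bar q-\psi.$$
The solution is torus invariant, so it depends only on $\rho$. On a thin tube $\{\rho\leq\rho_0\}$, the function $u+\rho^4$ is harmonic and has constant boundary values. After adding a constant, we therefore have $u=-\rho^4$ there. Hence $u$ extends to a smooth $K$-invariant function on $W$ which equals $-\rho^4$ near $N$.

Put $k=2ug+2\phi\,g|_V$, where $g|_V$ is extended by zero on $V^\perp$, and let
$$g'=g+sh+s^2k.$$
This is $SU(2)$-invariant and has the stated form near $N$. Since $Yu=0$, Lemma \ref{first} gives
\begin{equation}\label{psi}
q(A)+\kappa_1^k(F_A)=\bar q-\Delta u=\psi>0
\end{equation}
on the leaf of $\C e_1$, and by invariance on every leaf.

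By compactness, it suffices to check the assertions about $\kappa'$, for small $s\neq0$, on a neighborhood of each flag which does not depend on $s$. This is clear where $\kappa>0$.

Near a flag in $\cZ_1\setminus\cZ_2$, use coordinates $(A,v)$, where $v$ is a fibre coordinate centered at $F_A$. By \eqref{expand} and Lemma \ref{second},
$$\kappa'=\cH(v,v)+s\,d\kappa_1^h(v)+s^2(\kappa_2^h+\kappa_1^k)(F_A)+O\bigl((|v|+|s|)^3\bigr).$$
The quadratic form in $(v,s)$ is positive definite by \eqref{psi}. So $\kappa'>0$ for small $v$ and small $s\neq0$.

Near $N$, use \eqref{conformal} and $\Hess\rho^4\geq2\rho^2\Hess\rho^2$. These show that $\kappa'=\kappa$ over $N$, and that
$$(1-2s^2\rho^4)\kappa'\geq\kappa+2s^2\rho^2\Theta-Cs^4\rho^6.$$
Near $\cZ_0$ we have $\rho\leq Cd_0$, so by \eqref{theta} the right side is at least $\kappa-Cs^2d_0^4$. Proposition \ref{zeros} gives the required bound. Near $\cZ_2$, the right side is at least $c(d_1^2+s^2\rho^2)$. On $N_l$, the function $\rho$ is comparable to the distance to $N_l\cap N$, so $d_2\leq C(d_1+\rho)$. This gives the last bound, with a constant depending on $s$.
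\end{proof}

Fix such a metric $g'$. For the rest of this section all variations are taken at $g'$, with $l=l_0$. The metric $g'$ is $\sigma$-invariant, since $\sigma\in SU(2)$. It is $K$-invariant near $N$ and agrees with $g$ to third order along $N$. Thus \eqref{weight} and Lemmas \ref{gap}, \ref{first} and \ref{second} hold on $N$, and the maps $\Lambda_j$ are $K$-equivariant.

Near $\cZ_0$ we have only a quartic lower bound for $\kappa'$. So this time we make $\varepsilon$ vanish exactly.

\begin{lemma}\label{mode}
There is a symmetric tensor $h$ on $W$, vanishing along $N$ and satisfying $\sigma^*h=-h$, for which $\varepsilon=0$ at every point of $\cZ_0$ and $\int_N\gamma>0$.
\end{lemma}

\begin{proof}
Any $\nu$-valued symmetric tensor $B$ on $N$ comes from a tensor $h$ with the first two properties. Indeed, identify a tubular neighborhood of $N$ with a disc bundle $\pi:\nu\to N$ by the exponential map. At $x\in\nu$, set $h=-2\langle B(\pi_*\cdot,\pi_*\cdot),x\rangle$, and multiply by a cutoff function of $|x|$. Then \eqref{B} returns $B$.

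We take $B|_{V\times V}=0$ and look for complex $\beta$ and $\xi$ of weight one. Now $\tau=0$ and $Q=-\dv\xi$. By \eqref{ea} and \eqref{en}, the condition $\varepsilon=0$ reads
\begin{align*}
\dv\xi&=\Lambda_1P,\\
\Delta_V\beta&=\dv\nabla_Y\xi+\nabla_Y\dv\xi-\Lambda_2P-\Lambda_3B.
\end{align*}
By \eqref{weight}, we may replace $\nabla_Y$ everywhere by the bundle map $i+\Omega$. The difference $\dv(\Omega\xi)-\Omega\dv\xi$ is pointwise linear in $\xi$. After substituting the first equation into the second, we get an equivalent system
\begin{equation}\label{system}
\dv\xi=E_1(\beta,\nabla^V\beta,\xi),\qquad\Delta_V\beta=E_2(\beta,\nabla^V\beta,\xi),
\end{equation}
where $E_1$ and $E_2$ are fixed $K$-equivariant linear bundle maps.

For odd $m\geq3$ and a homogeneous bundle over $N=K/O(2)$, let $\Gamma_m$ be the space of complex sections of weight one on which $SU(2)$ acts by a multiple of its irreducible representation of dimension $m+1$. Since $m$ is odd, both conditions make $\sigma=\exp(\pi Z)$ act as $-1$. They therefore single out an irreducible representation of $K$, and $\Gamma_m$ is its isotypic component.

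Let $\varrho_j$ be the irreducible $2$-dimensional representation of $O(2)$ with weights $\pm j$. Our representation of $K$ restricts to $\varrho_1\oplus\varrho_3\oplus\dots\oplus\varrho_m$. The fibres of $\nu$, $V$ and $V^*\otimes\nu$ at $I$ are $\varrho_1$, $\varrho_2$ and $\varrho_1\oplus\varrho_3$. By Frobenius reciprocity,
$$\dim\Gamma_m(\nu)=m+1,\qquad\dim\Gamma_m(V^*\otimes\nu)=2(m+1).$$
Hence there is $\xi_0\in\Gamma_m(V^*\otimes\nu)$ with $\dv\xi_0=0$ and $\|\xi_0\|=1$, where $\|\cdot\|$ is the $L^2$ norm.

Let $\lambda_m$ be the minimum of $\|\nabla^V\alpha\|$ over unit vectors $\alpha\in\Gamma_m(\nu)$. These spaces are mutually orthogonal, and $\|\nabla_Y\alpha\|\leq2\|\alpha\|$ on them. So Rellich's theorem implies $\lambda_m\to\infty$. For large $m$, the operator $\Delta_V$ is then invertible on $\Gamma_m(\nu)$, and integration by parts gives
$$\|\alpha\|\leq\|\nabla^V\alpha\|\leq\lambda_m^{-1}\|\Delta_V\alpha\|.$$

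Put $\xi=\xi_0+\nabla^V\alpha$, with unknowns $\alpha,\beta\in\Gamma_m(\nu)$. Then \eqref{system} becomes the fixed point equation
$$(\alpha,\beta)=\Delta_V^{-1}(E_1,E_2)\bigl(\beta,\nabla^V\beta,\xi_0+\nabla^V\alpha\bigr).$$
In the norm $\|\nabla^V\alpha\|+\|\nabla^V\beta\|$, the right side is an affine map whose linear and constant parts are both bounded by $C/\lambda_m$, with $C$ independent of $m$. For large $m$ it has a fixed point, and $\|\nabla^V\alpha\|+\|\nabla^V\beta\|\leq C/\lambda_m$.

Use the real parts of $\beta$ and $\xi$ to define $B$. Since \eqref{ea} and \eqref{en} have real coefficients, we still have $\varepsilon=0$. Also $\|P+\nabla_Y\xi\|\leq C/\lambda_m$, so \eqref{gamma} and Lemma \ref{gap} give
$$\int_N\gamma\geq\frac14-\frac{C}{\lambda_m}.$$
This is positive for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use the following observation. If $f_0\geq0$ and $f_1^2\leq4C_0f_0$ with $C_0\geq0$, then
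\begin{equation}\label{square}
f_0+sf_1+s^2f_2\geq s^2(f_2-C_0).
\end{equation}

Take $h$ from Lemma \ref{mode}, and let $\bar\gamma>0$ be the mean of $\gamma$ over $N$. The operator $\Delta_V+2YY$ on $N$ is elliptic and self-adjoint, and its kernel consists of the constants. So we can solve
$$\Delta_Vu+2YYu=\gamma-\bar\gamma.$$
Extend $u$ smoothly to $W$. For a constant $C_1$ to be chosen, consider
$$g''_s=g'+sh+s^2k,\qquad k=2(u-C_1\rho^2)g',$$
and let $\kappa''_s$ be its function on $\cF$. By Proposition \ref{stepone} and compactness, it suffices to prove that $\kappa''_s>0$ on fixed neighborhoods of $\cZ_2$ and $\cZ_0$ for all small $s\neq0$. Note that $\kappa_1^h\circ\sigma=-\kappa_1^h$, because $\sigma^*h=-h$.

We begin with $\cZ_2$. The involution $\sigma$ fixes $N$ pointwise and preserves $N_l$ and $Y_l$ for each $l\in\C P^1$. So it fixes every flag in $\cZ_2$, and $\kappa_1^h$ vanishes there. By Proposition \ref{stepone},
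$$(\kappa_1^h)^2\leq Cd_2^2\leq4C_0\kappa'$$
near $\cZ_2$, with $C_0$ independent of $C_1$. By \eqref{conformal}, the contribution of $C_1$ to $\kappa_1^k$ on $\cZ_2$ is $C_1\Theta$. In view of \eqref{theta}, we can fix $C_1$ so large that $\kappa_2^h+\kappa_1^k>C_0$ on $\cZ_2$. Then \eqref{expand} and \eqref{square} give $\kappa''_s>0$ near $\cZ_2$.

It remains to treat $\cZ_0$. Since $\sigma_*b_h=-b_h$, we can extend $b_h$ from $\cZ_0$ to a vector field $\Xi$ on $\cF$ with $\sigma_*\Xi=-\Xi$. Let $\Psi_s$ be its flow. Then
$$\kappa''_s\circ\Psi_s=\kappa'+sf_1+s^2f_2+O(s^3),$$
where
$$f_1=\kappa_1^h+\Xi\kappa',\qquad f_2=\kappa_2^h+\kappa_1^k+\Xi\kappa_1^h+\tfrac12\Xi\Xi\kappa'.$$
By Lemmas \ref{first}, \ref{second} and \ref{mode}, at points of $\cZ_0$ we have
$$f_1=0,\qquad df_1=\varepsilon=0,\qquad f_2=\gamma-\Delta_Vu-2YYu=\bar\gamma.$$

The function $f_1$ is odd under $\sigma$. Moreover, $\sigma$ preserves $\cS$, fixes $\cZ_0$, and acts as $-1$ on the normal bundle of $\cZ_0$ in $\cS$, because it acts as $-1$ on $T_{l_0}\C P^2$. In an equivariant tubular neighborhood of $\cZ_0$ in $\cS$, the quadratic term of $f_1|_\cS$ therefore vanishes as well. So $|f_1|\leq Cd_0^3$ on $\cS$. Since $|df_1|\leq Cd_0$ and $d_\cS\leq d_0$, comparison with a nearest point of $\cS$ gives
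$$|f_1|\leq Cd_0\,(d_0^2+d_\cS).$$
By Proposition \ref{stepone}, $f_1^2\leq Cd_0^2\,\kappa'$ near $\cZ_0$. On a small enough neighborhood of $\cZ_0$, we may thus apply \eqref{square} with $C_0=\bar\gamma/4$ and $f_2\geq\bar\gamma/2$. There
$$\kappa''_s\circ\Psi_s\geq\tfrac14\bar\gamma s^2-C|s|^3>0$$
for small $s\neq0$. For small $s$, the image of this neighborhood under $\Psi_s$ contains a fixed neighborhood of $\cZ_0$.

Hence $g''_s$ has $\Ric_2>0$ for all small $s\neq0$. Choosing $t$ small, then $g'$ close to $g$, and finally $s$ small places $g''_s$ in any given $C^\infty$-neighborhood of $g_0$.
\end{proof}

\section{The Symmetries of Metrics with \texorpdfstring{$\Ric_2>0$}{Ric2>0}}\label{sym}

The Wu manifold is simply connected, with $H_2(W;\mathbb Z)=\mathbb Z_2$ and $w_2\neq0$ \cite{Ba}. Thus $H^2(W;\mathbb Z_2)$ and $H^3(W;\mathbb Z_2)$ are one-dimensional, generated by $w_2$ and $w_3=Sq^1w_2$. By Poincar\'e duality $w_2w_3\neq0$, so $W$ is not a boundary. Theorem \ref{main3} is therefore a case of the following.

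\begin{proposition}
Let $M$ be a closed connected oriented $5$-manifold which is non-zero in the unoriented bordism group. For any metric on $M$ with $\Ric_2>0$, the group of orientation preserving isometries is finite of odd order.
\end{proposition}

\begin{proof}
A compact Lie group with no element of order $2$ is finite of odd order. So suppose that $M$ has an orientation preserving isometry of order $2$. Each component $\Sigma$ of its fixed point set is totally geodesic, of dimension $1$ or $3$.

If $\dim\Sigma=3$, then $\Sigma$ has positive Ricci curvature, so $b_1(\Sigma)=0$. Since its Euler characteristic vanishes, $\Sigma$ is orientable, and hence parallelizable. A circle is parallelizable too. In both cases the normal bundle of $\Sigma$ is orientable, because $M$ is, and it has rank $2$ when $\dim\Sigma=3$. It follows that every monomial of degree $\dim\Sigma$ in the Stiefel--Whitney classes of the tangent and normal bundles of $\Sigma$ vanishes.

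By a theorem of Conner and Floyd \cite[Theorems 17.2 and 24.2]{CF}, a closed manifold with a smooth involution is a boundary if all these characteristic numbers vanish on all fixed components. This includes the case of no fixed points. We have reached a contradiction.
\end{proof}

\end{document}
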